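\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{\textbf{Path Carving for Finite-Sample and Rate-Optimal Treatment Effect Inference in Subgroups Chosen by a Black Box}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subgroups discovered by machine learning in a randomized trial are usually evaluated by honest splitting, which is valid for any algorithm but discards the patients used for discovery. Data carving reuses those patients, but its guarantees have required a parametric model or a structured selection rule.
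We propose path carving, which hides the construction sample at a random position on a path of slightly altered samples and reruns the algorithm along the path. Given the path and the selected subgroup, the hidden position follows a one-parameter exponential family whose parameter is the subgroup's average treatment effect.
With bounded outcomes, the resulting interval has finite-sample coverage conditional on the selection, for every algorithm and every distribution. Asymptotically it is never longer than the honest interval, and for a reproducible subgroup it attains the efficiency bound of the whole trial.
We also determine the best possible length. With $n$ construction patients, $m\le n$ held-out patients, and a subgroup of non-vanishing size selected with probability at least $\pi$, the minimax length over black-box procedures has order $\min\{m^{-1/2},\,\pi^{-1}(n^{-1/2}+m^{-1})\}$. Root-$n$ inference for a reproducible subgroup therefore needs a holdout of order $\sqrt n$, and no more.
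\end{abstract}

\section{Introduction}
\label{sec:intro}

A subgroup reported from a clinical trial is useful only if its treatment effect comes with a reliable margin of error. The difficulty is that the same patients are wanted for two jobs, finding the subgroup and measuring its effect. It grows with the complexity of the search, since a pipeline of forests, clustering, synthetic data and pruning has no selection event that anyone can write down.

Methods that give coverage conditional on the selected subgroup fall into two families. Honest estimation \citep{Athey2016} sets aside an estimation sample. It accepts any algorithm, and its precision is that of the estimation sample alone. Data carving \citep{Fithian2014} also recovers the information that selection left unused in the construction sample, but it relies on a model for the data or for the selection rule.

Our starting point is Theorem~1 of \citet{Kuriabov2026}, the inference guarantee for their CausalSynthTree method. For bounded outcomes and a constant propensity score, it shows that the difference in means on the estimation sample is unbiased and asymptotically normal in each leaf, so that the usual interval has asymptotic coverage. Their experiments hold out a fifth of the trial, and they list the cost of this split among the limitations of the method.

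This paper proposes path carving, which keeps the tree and the estimand and replaces the interval. A small reservoir of held-out patients is swapped, one at a time, into the construction sample, in a way that pushes the estimated leaf effect up or down. Rerunning the algorithm shows how far the estimate could have moved without changing the leaf. The swaps are designed so that this information yields an exact pivot.

\subsection{Contributions}

The first contribution is a finite-sample guarantee. Path carving covers the leaf effect with probability at least $1-\alpha$, conditionally on the selection, and it overcovers by an amount that is exponentially small in the number of reservoir patients in the leaf. The algorithm is arbitrary, the propensity score may vary with the covariates, and no smoothness is assumed.

The second concerns length. For every algorithm the interval is asymptotically no longer than the honest one. If the selected leaf is reproducible, the interval agrees to first order with the efficient interval one would compute from all patients had the leaf been specified in the protocol. For an 80/20 split this shortens the honest interval by a factor of at least $\sqrt5$. The same efficiency holds with any holdout of larger order than $\sqrt n$, so almost the whole trial can go to building the tree.

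One would like to remove the holdout altogether, and the third contribution shows that no black-box procedure can. We find the minimax length, up to constants, for all holdout sizes $m\le n$ and all selection probabilities, and path carving attains it. For a leaf selected with probability bounded away from zero, the cost of a small holdout is $1/m$, against $1/\sqrt m$ for honest splitting.

These gains have a price. The outcome bound must be known, the algorithm must be rerun many times, and the point estimate is median unbiased where the honest one is mean unbiased. The paper is theoretical and reports no simulations.

\subsection{Related Work}

\citet{Neufeld2026} review inference conditional on selection. Carving was introduced for exponential families by \citet{Fithian2014}, and \citet{Kivaranovic2020} proved in a Gaussian model that it never gives longer intervals than splitting. \citet{Tian2018} and \citet{Panigrahi2023} obtain asymptotic validity beyond Gaussian data for explicit selection rules based on asymptotically normal statistics. For specific tree algorithms, exact inference is available with Gaussian errors \citep{Neufeld2022,Nakamura2026b} and with binary outcomes under a homogeneity null \citep{Nakamura2026a}. Selective randomization tests \citep{Freidling2024} address sharp or partially sharp null hypotheses, whereas our target is an average of heterogeneous effects.

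Other approaches change the search or the guarantee. Chiseling \citep{Cheng2025} allows any learner but requires the subgroup to shrink according to a masking protocol. The cram method \citep{Jia2024} needs stability for validity, while we need it only for efficiency. \citet{Leon2026} correct for selection within a candidate family, and \citet{Banerjee2026} bounds the loss of unconditional coverage by a measure of information leakage.

The closest methods are those of \citet{Markovic2019} and \citet{Liu2022}, from which we take the idea of rerunning a black box to learn its selection event. The guarantee of \citet{Liu2022} is asymptotic. It assumes that selection acts through a specified, approximately Gaussian summary, and that the selection probability is smooth and accurately estimated. We need none of these conditions.

Two further ideas are borrowed. Placing the data at a uniformly random position on a Markov path is the serial construction of \citet{Besag1989}, used for selective inference by \citet{Chen2026}. Comparing the forward and backward probabilities of a driven path is the device of \citet{Crooks1998}. In the Besag--Clifford test the chain preserves a known null distribution and the position stays uniform. Here the distribution is unknown, the chain is deliberately driven, and the law of the position depends on the distribution only through the leaf effect. To our knowledge this construction and the minimax rate are new.

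Section~\ref{sec:setup} sets up the problem and Section~\ref{sec:method} describes the procedure. Section~\ref{sec:theory} states the guarantees and Section~\ref{sec:discussion} discusses their limits. All proofs are in the Appendix.

\section{Problem Setup}
\label{sec:setup}

Patients $W=(X,T,Y)$ are drawn independently from a distribution $P$, with covariates $X\in\R^p$, treatment $T\in\{0,1\}$ and outcome $Y=Y(T)$. Write $\mu_t(x)=\E[Y(t)\mid X=x]$ and $\tau=\mu_1-\mu_0$.

\begin{assumption}[Randomization]
\label{ass:rand}
$T$ is independent of $(Y(0),Y(1))$ given $X$, and $e(x)=\Prob(T=1\mid X=x)$ is known and lies in $[\eta,1-\eta]$ for some $\eta>0$.
\end{assumption}

\begin{assumption}[Bounded outcomes]
\label{ass:bdd}
$|Y(0)|,|Y(1)|\le M$ for a known $M$.
\end{assumption}

The trial is divided into a construction sample $D$ of $n$ patients and a holdout of $m$ patients. An \emph{algorithm} is any measurable map $A$ from samples of size $n$ to labels in a standard Borel space. Each label $a$ determines, measurably, a region $R_a$ of the covariate space, which we call the leaf. The label may be a whole partition together with the index of one leaf, or it may be the leaf alone. A randomized algorithm is run with a fixed seed, on which we condition. Put $\wh a=A(D)$ and
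\[
\pi_a=\Prob(\wh a=a),\qquad \lambda_a=\Prob(X\in R_a),\qquad \theta_a=\E[\tau(X)\mid X\in R_a].
\]
We assume $\lambda_{\wh a}>0$, so that the estimand is defined. The goal is an interval $I$ with
\begin{equation}
\label{eq:goal}
\Prob(\theta_{\wh a}\in I\mid \wh a)\ge 1-\alpha .
\end{equation}
Throughout, $0<\alpha<1/2$, $z=\Phi^{-1}(1-\alpha/2)$, and $|I|$ is the length of $I$.

\section{Methodology}
\label{sec:method}

The procedure has three stages. It uses the algorithm only by evaluating it.

\subsection{Stage 1: Pseudo-outcomes and the Reservoir}

Divide the holdout into an optional pilot sample of size $m_0$, a reservoir of size $r$, and an estimation sample of size $m_2$. Fit any function $\wh\mu$ with $|\wh\mu|\le M$ on the pilot sample, or take $\wh\mu=0$, and condition on it from now on. We use the standard augmented pseudo-outcome
\[
g(W)=\frac{T-e(X)}{e(X)\{1-e(X)\}}\,\{Y-\wh\mu(X)\}.
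\]
It satisfies $\E[g(W)\mid X]=\tau(X)$ and takes values in a known closed interval $\mathcal G$ of length $c\le 4M/\eta$. If $Q_a$ is the law of $W$ given $X\in R_a$, then $g$ has mean $\theta_a$ under $Q_a$, and we write $\sigma_a^2$ for its variance.

We call the construction sample block 1 and the estimation sample block 2. Let $N_1$, $N_2$ and $L$ count the patients in $R_{\wh a}$ from block 1, block 2 and the reservoir. Set $\ell=L/(4c)$. For a sample $\bw$, let $\bar g_a(\bw)$ be the mean of $g$ over its members in $R_a$.

\subsection{Stage 2: Hiding Each Block on a Path}

Independently for $b=1,2$, we build a path of samples $\Omega_b(u)$, $0\le u\le\ell$, as follows.
\begin{enumerate}
\item Draw $J_b$ uniformly from $[0,\ell]$ and let $\Omega_b(J_b)$ be the observed block.
\item Move right from $J_b$ to $\ell$. At the times of a Poisson process of rate $c$, choose uniformly a patient $w$ of the current sample who lies in $R_{\wh a}$, and take the next unused reservoir patient $v$ in $R_{\wh a}$. Replace $w$ by $v$ with probability
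\[
\frac12+\frac{g(v)-g(w)}{2c}.
\]
\item Start again from the observed block and move left from $J_b$ to $0$ in the same way, now with replacement probability $\frac12-\frac{g(v)-g(w)}{2c}$.
\end{enumerate}
A reservoir patient is used up whether or not the replacement is made. The path records the successive samples and the times and positions of the replacements. It does not record $J_b$ or the rejected proposals. Read from left to right, the leaf mean tends to increase along it.

A block with $N_b=0$ is dropped, meaning that its path is constant and $J_b=0$. If $L=0$, or both blocks are dropped, or the reservoir runs out, we report $I=\mathcal G$.

\subsection{Stage 3: Rerunning the Algorithm and Inverting the Pivot}

Evaluate $A$ on each sample of the first path, which takes at most $L+1$ runs. For $\vartheta\in\R$ define probability densities on $[0,\ell]$ by
\begin{equation}
\label{eq:f}
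\begin{split}
f^0_{b,\vartheta}(u)&\propto\exp\Big[\int_0^u\{\vartheta-\bar g_{\wh a}(\Omega_b(t))\}\,dt\Big],\\
f_{1,\vartheta}(u)&\propto f^0_{1,\vartheta}(u)\,\one\{A(\Omega_1(u))=\wh a\},\qquad f_{2,\vartheta}=f^0_{2,\vartheta}.
\end{split}
\end{equation}
For a dropped block use the point mass at zero. With $V=J_1+J_2$, the pivot is
\begin{equation}
\label{eq:F}
F(\vartheta)=\iint\one\{u_1+u_2\le V\}\,f_{1,\vartheta}(u_1)f_{2,\vartheta}(u_2)\,du_1\,du_2 .
\end{equation}
The product density is an exponential family in $\vartheta$ with sufficient statistic $u_1+u_2$. Hence, almost surely, $F$ decreases continuously and strictly from 1 to 0. Define $\theta^-$, $\wh\theta$ and $\theta^+$ as the points where $F$ equals $1-\alpha/2$, $1/2$ and $\alpha/2$. We report the estimate $\wh\theta$ and the interval
\[
I=[\theta^-,\theta^+]\cap\mathcal G .
\]
The densities are piecewise exponential, so $F$ is a finite sum of elementary integrals. The same two paths serve for every $\vartheta$, and no variance is estimated.

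\section{Theoretical Properties}
\label{sec:theory}

Three questions arise. Is it legitimate to reuse the construction sample after an arbitrary search, how much is gained, and could another procedure gain more? Theorems~\ref{thm:cover}, \ref{thm:sharp} and~\ref{thm:minimax} answer them in turn.

\subsection{Assumptions}

Assumptions~\ref{ass:rand} and~\ref{ass:bdd} are in force throughout, and Theorems~\ref{thm:cover} and~\ref{thm:minimax} use nothing else. The results with sharp constants concern a sequence of trials in which $P$, $A$ and $\wh\mu$ may all change with $n$.

\begin{assumption}[Asymptotic regime]
\label{ass:asy}
The range $c$ is fixed, $m_2\le n$, $r/\sqrt n\to\infty$ and $r/m_2\to0$. Both $1/\lambda_{\wh a}$ and $1/\sigma_{\wh a}$ are $O_p(1)$.
\end{assumption}

Any holdout with $m/\sqrt n\to\infty$ and $m\le n$ can be divided in this way with $m_2/m\to1$, for example by taking $m_0$ and $r$ of order $(m\sqrt n)^{1/2}$. Asymptotic hypotheses need only hold in probability over the seed and the pilot, as one sees by passing to almost surely convergent subsequences.

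\subsection{Coverage Holds in Finite Samples for Every Algorithm}

\begin{theorem}[Finite-sample conditional coverage]
\label{thm:cover}
For every algorithm, every distribution and all sample sizes, \eqref{eq:goal} holds. More precisely, on the event that $L\ge1$ and $N_1+N_2\ge1$,
\[
1-\alpha\le\Prob(\theta_{\wh a}\in I\mid \wh a,N_1,N_2,L)\le1-\alpha+e^{-L/6},
\]
and $\Prob(\wh\theta\le\theta_{\wh a}\mid \wh a,N_1,N_2,L)$ is within $e^{-L/6}$ of $1/2$, however $\wh\theta$ is defined when the reservoir runs out.
\end{theorem}

The proof is in Appendix~\ref{app:cover}. A replacement has the same likelihood whether it was made moving right or undone moving left, so the replacements say nothing about where the path started. Only the waiting times between them are informative, and their rates involve $P$ only through $\theta_{\wh a}$. The selection enters through the indicator in \eqref{eq:f}, which we can compute. The label may have a continuous distribution, and the term $e^{-L/6}$ comes only from the chance that the reservoir runs out.

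\subsection{When the Split Costs Nothing}

Let $\bar g^{\mathrm{all}}_a$ be the mean of $g$ over the patients of both blocks who lie in $R_a$.

\begin{theorem}[Length and efficiency]
\label{thm:sharp}
Suppose Assumption~\ref{ass:asy} holds.
\begin{enumerate}
\item[(a)] For every sequence of algorithms, $|I|\le\{1+o_p(1)\}\,2z\sigma_{\wh a}/\sqrt{N_2}$.
\item[(b)] If $\Prob(\wh a=a_n)\to1$ for some nonrandom labels $a_n$, then $\wh\theta=\bar g^{\mathrm{all}}_{\wh a}+o_p(n^{-1/2})$, the ratio $\sqrt{N_1+N_2}\,(\wh\theta-\theta_{\wh a})/\sigma_{\wh a}$ converges in law to $N(0,1)$, and the endpoints of $I$ are
\begin{equation}
\label{eq:oracle}
\bar g^{\mathrm{all}}_{\wh a}\pm\frac{z\,\sigma_{\wh a}}{\sqrt{N_1+N_2}}+o_p(n^{-1/2}).
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. To compare with honest splitting, put $\mu^\circ=(1-e)\mu_1+e\mu_0$. With $\wh\mu=\mu^\circ$, the pseudo-outcome is the augmented inverse-probability-weighted score. Its variance $\sigma^2_{a,\mathrm{eff}}$ under $Q_a$ is the semiparametric efficiency bound, per patient in the leaf, for a prespecified leaf \citep{Hahn1998}. That score has conditional mean $\tau(X)$ given $(X,T)$, so
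\[
\sigma_a^2=\sigma^2_{a,\mathrm{eff}}+\E\Big[\frac{\{\wh\mu(X)-\mu^\circ(X)\}^2}{e(X)\{1-e(X)\}}\,\Big|\,X\in R_a\Big].
\]
Since $\mu^\circ$ is the regression function of $(T-e)^2Y/\{e(1-e)\}$, a universally consistent pilot \citep{Stone1977} makes the last term vanish for any fixed $P$ once $m_0\to\infty$. For constant $e$, the variance in Theorem~1 of \citet{Kuriabov2026} is
\[
\frac{\Var(Y(1)\mid X\in R_a)}{e}+\frac{\Var(Y(0)\mid X\in R_a)}{1-e}
=\sigma^2_{a,\mathrm{eff}}+\frac{\Var(\mu^\circ(X)\mid X\in R_a)}{e(1-e)} .
\]
With such a pilot and $m_2/m\to1$, part (a) says that $I$ is asymptotically no longer than their interval computed from the entire holdout. In the setting of part (b) it is shorter by a factor of at least $\sqrt{(n+m)/m}$, to first order.

The condition in (b) is natural for discrete covariates or thresholds on a fixed grid. Continuous thresholds converge without repeating exactly, and for them we use randomized rounding, as in \citet{Impagliazzo2022}. Suppose the algorithm returns a box $\wh R$, and let boxes serve as their own labels. Round each finite threshold down to the grid $\delta(\mathbb Z+\zeta)$, where $\zeta$ is uniform on $[0,1]$ and is part of the seed. Call the rounded box $R'$, compute $I$ with $R'$ as the label, and set
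\[
\wt I=I+\big(\bar g^{\mathrm{all}}_{\wh R}-\bar g^{\mathrm{all}}_{R'}\big)+\big[-\delta^{1/3}n^{-1/2},\ \delta^{1/3}n^{-1/2}\big].
\]

\begin{corollary}[Continuous thresholds]
\label{cor:round}
Suppose Assumption~\ref{ass:asy} holds for $\wh R$, the dimension $p$ is fixed, the covariates have uniformly bounded marginal densities, and $1/n\le\delta\to0$. For every sequence of algorithms, $\liminf\Prob(\theta_{\wh R}\in\wt I)\ge1-\alpha$, and $\wt I$ satisfies the bound in Theorem~\ref{thm:sharp}(a). If the thresholds of $\wh R$ are within $o_p(\delta)$ of those of a nonrandom box, the endpoints of $\wt I$ are given by \eqref{eq:oracle} for the leaf $\wh R$.
\end{corollary}

The proof is in Appendix~\ref{app:round}. The choice $\delta=1/\log n$ accommodates every polynomial rate of convergence. The rounded leaf retains the finite-sample conditional guarantee of Theorem~\ref{thm:cover}. For the unrounded leaf the coverage of $\wt I$ is asymptotic and unconditional.

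\subsection{The Length Is Minimax Optimal}

A \emph{black-box procedure} is a measurable, possibly randomized rule that knows $e$ and $M$, sees all $n+m$ patients, evaluates $A$ on finitely many samples of size $n$, and reports an interval. The samples may be chosen adaptively, they may contain fabricated patients, and there is no limit on their number. The procedure is \emph{valid} if it satisfies \eqref{eq:goal} for every algorithm and every distribution obeying Assumptions~\ref{ass:rand} and~\ref{ass:bdd}. Path carving is one such procedure. Define
\[
\rho(n,m,\pi)=\min\Big\{\frac1{\sqrt m},\ \frac1\pi\Big(\frac1{\sqrt n}+\frac1m\Big)\Big\},\qquad \rho(n,m,0)=\frac1{\sqrt m}.
\]
Let $P_0$ be a trial in which $X$ is uniform on $[0,1]$, and $T$ and $Y\in\{-1,1\}$ are fair coins, all independent.

\begin{theorem}[Minimax length]
\label{thm:minimax}
Let $2\le m\le n$ and $\epsilon\in(0,1)$. There are positive constants $C_1,C_2$, depending only on $\alpha$ and $\epsilon$, with the following properties.
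\begin{enumerate}
\item[(a)] Path carving with $m_0=0$ and $r=\lfloor m/2\rfloor$ satisfies, for every algorithm and every distribution,
\[
\Prob\big\{|I|\le C_1\,c\,\rho(n\lambda_{\wh a},m\lambda_{\wh a},\pi_{\wh a})\ \big|\ \wh a\big\}\ge1-\epsilon .
\]
\item[(b)] Take $e\equiv1/2$ and $M=1$. For each $\pi\in(0,1]$ there are an algorithm and a label $a$, with $\lambda_a=1$ and $\pi_a\ge\pi$ under $P_0$, such that every valid black-box procedure satisfies
\[
P_0\big\{|I|\ge C_2\,\rho(n,m,\pi)\ \big|\ \wh a=a\big\}\ge1-2\alpha-\epsilon .
\]
For $\pi>1/2$ the algorithm is the constant one that always returns a single leaf.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:minimax}. Path carving attains the bound without knowing $\pi$. Honest splitting has the optimal order exactly when $\pi\lesssim\sqrt{m/n}+m^{-1/2}$. For a reproducible leaf and $m=\sqrt n$, it gives length $n^{-1/4}$ where the optimum is $n^{-1/2}$.

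Part (b) also explains the role of the reservoir. A black box can behave innocently on fabricated data, so only samples of real patients test it, and $m$ spare patients can move the sum of the pseudo-outcomes by only $O(m)$. If $m=o(\sqrt n)$, root-$n$ length is impossible even when the algorithm in fact ignores its input. With no holdout the length cannot tend to zero, since such a procedure is a special case of one with $m=2$.

\section{Discussion}
\label{sec:discussion}

Honest splitting discards the construction sample because the way it was used is unknown. Path carving shows that the algorithm need not be understood, only rerun, and that a holdout slightly larger than $\sqrt n$ recovers the full precision of the trial when the selection is reproducible. The results apply to CausalSynthTree with the teacher, the synthetic data and the pruning all treated as part of $A$.

The method has limitations. Some restriction such as a known outcome bound is unavoidable for finite-sample inference on a mean \citep{Bahadur1956}, and a loose bound wastes reservoir patients. The path must span several multiples of $\sqrt{N_1}/\sigma_{\wh a}$ before the full gain appears, so a trial of a few hundred patients will be covered correctly but may gain nothing. Each leaf needs its own reruns, and simultaneous statements need a multiplicity correction. We have not verified the reproducibility conditions of Theorem~\ref{thm:sharp}(b) or Corollary~\ref{cor:round} for CausalSynthTree itself. They affect only the length.

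Two questions remain open. Theorem~\ref{thm:minimax} does not give the best constant when $m$ is of exact order $\sqrt n$ or when $\pi$ stays away from one. It would also be useful to extend the pivot to the coefficients of the within-leaf linear models.

\appendix
\section{Proofs}

We extend the reservoir patients in the leaf by an infinite independent sequence from $Q_{\wh a}$, leaving $L$ and $\ell$ unchanged. From now on the paths, $F$, $\wh\theta$ and $\theta^\pm$ refer to this version, which never runs out. It agrees with the actual procedure outside the event $\mathcal O$ that more than $L$ proposals are made. Given the data, the number of proposals is Poisson with mean at most $2c\ell=L/2$, so the Chernoff bound gives
\begin{equation}
\label{eq:overflow}
\Prob(\mathcal O\mid \wh a,N_1,N_2,L)\le(e/4)^{L/2}\le e^{-L/6}.
\end{equation}

The \emph{fixed-leaf experiment} for a label $a$, with expectation $\E_a$, runs Stages 1 and 2 and defines $f^0_{b,\vartheta}$ with $a$ in place of $\wh a$, whatever the value of $A(D)$. It coincides with the actual experiment on $\{A(D)=a\}$. When the label and the block are clear we write $\theta$, $\sigma$, $N$, $J$, $\Omega$ and $\bar g_u=\bar g_a(\Omega(u))$.

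\subsection{Proof of Theorem~\ref{thm:cover}}
\label{app:cover}

Consider a block of size $k$. A path $\omega$ with $j$ replacements is specified by its left end $\omega(0)$, the times $0<t_1<\dots<t_j<\ell$, the positions $i_1,\dots,i_j\in\{1,\dots,k\}$, and the patients $v_1,\dots,v_j$ who enter at those times when the path is read from left to right. Let $w_1,\dots,w_j$ be the patients who leave. Let $\Lambda$ be the sum over $j\ge0$ of the product of Lebesgue measure on the times, counting measure on the positions, and $P^{k+j}$ on $(\omega(0),v_1,\dots,v_j)$. This measure does not depend on the leaf.

\begin{lemma}
\label{lem:path}
In the fixed-leaf experiment, given $L\ge1$ and on $\{N\ge1\}$, the pair $(\Omega,J)$ has density
\begin{equation}
\label{eq:density}
H_a(\omega)\exp\Big[\int_0^u\{\theta_a-\bar g_a(\omega(t))\}\,dt\Big]
\end{equation}
with respect to $\Lambda(d\omega)\,du$, where $H_a(\omega)$ does not depend on $u$. In particular, the conditional density of $J$ given $(L,\Omega)$ is $f^0_{\theta_a}$.
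\end{lemma}

\begin{proof}
The count $N$ is constant along the path. Moving right, a given patient $w$ in the leaf is replaced by a patient in $dv$ at rate
\[
\frac{c+g(v)-g(w)}{2N}\,Q_a(dv),
\]
so the total replacement rate is $(c+\theta-\bar g_t)/2$. Moving left, the sign of $g(v)-g(w)$ is reversed, and the total rate is $(c-\theta+\bar g_t)/2$.

Suppose $J=u$. A replacement at $t_i>u$ was made moving right, with $v_i$ drawn from the reservoir in place of $w_i$. A replacement at $t_i<u$ was made moving left, with $w_i$ drawn from the reservoir in place of $v_i$. In both cases its rate, as a density with respect to $P$ for the patient drawn, is
\[
\gamma_i=\frac{c+g(v_i)-g(w_i)}{2N\lambda_a}\,\one\{v_i\text{ and }w_i\text{ lie in the leaf}\}.
\]
For fixed $u$, times and positions, the list $(\omega(0),v_1,\dots,v_j)$ is a fixed permutation of the $k$ observed patients and the $j$ accepted reservoir patients. A permutation preserves $P^{k+j}$. The density of $(\Omega,J)$ is therefore
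\[
\frac1\ell\prod_{i=1}^j\gamma_i\cdot\exp\Big\{-\frac12\int_u^\ell(c+\theta-\bar g_t)\,dt-\frac12\int_0^u(c-\theta+\bar g_t)\,dt\Big\}.
\]
The exponent equals $-c\ell/2-\frac12\int_0^\ell(\theta-\bar g_t)\,dt+\int_0^u(\theta-\bar g_t)\,dt$, and only the last term involves $u$.
\end{proof}

Now return to the actual experiment. Given $D$, the count $L$ is binomial with parameters $(r,\lambda_{\wh a})$, and the first path is generated by the rule for the leaf $R_{\wh a}$. Since $D=\Omega_1(J_1)$, on $\{L\ge1,N_1\ge1\}$ the density of $(L,\Omega_1,J_1)$ at $(l,\omega,u)$ is \eqref{eq:density} multiplied by $\binom rl\lambda_a^l(1-\lambda_a)^{r-l}$, both evaluated at $a=A(\omega(u))$. A path contains finitely many samples, so $\wh a$ has finitely many possible values given $(L,\Omega_1)$. Conditioning on its value restricts $u$ to the set where $A(\omega(u))=\wh a$. On that set $H_a(\omega)$ and the binomial factor are constant. Thus $J_1$ has conditional density $f_{1,\theta_{\wh a}}$ given $(L,\Omega_1,\wh a)$.

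Given $(L,\Omega_1,J_1)$, the second block and its path follow the fixed-leaf experiment for $\wh a$, because they use independent patients. Let $\F$ be the $\sigma$-field generated by $(\wh a,L,\Omega_1,\Omega_2)$, which also determines $N_1$ and $N_2$. Given $\F$, the positions $J_1,J_2$ are then independent with laws $f_{1,\theta_{\wh a}}$ and $f_{2,\theta_{\wh a}}$, including when a block is dropped. If $L\ge1$ and $N_1+N_2\ge1$, their sum has a continuous conditional distribution, and so
\begin{equation}
\label{eq:unif}
U=F(\theta_{\wh a})\text{ is uniform on }(0,1)\text{ given }\F .
\end{equation}
Consequently $[\theta^-,\theta^+]$ covers with conditional probability exactly $1-\alpha$, and $\wh\theta\le\theta_{\wh a}$ with conditional probability $1/2$. On $\mathcal O$ and in the degenerate cases the reported interval is $\mathcal G$, which always covers. The theorem follows from \eqref{eq:overflow}. \qed

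\subsection{Two Lemmas on Length}

Let $\kappa_b=\sup_u f_{b,\theta_{\wh a}}(u)$, with $\kappa_b=\infty$ if $L=0$ or block $b$ is dropped. Put $\kappa=\kappa_1\wedge\kappa_2$.

\begin{lemma}
\label{lem:kappa}
(i) For each $\epsilon>0$ there is $C=C(\alpha,\epsilon)\ge1$ such that, on $\{\kappa<\infty\}$, both $\theta^-$ and $\theta^+$ lie within $C\kappa$ of $\theta_{\wh a}$ with probability at least $1-\epsilon$ given $\F$.

(ii) With $\lambda=\lambda_{\wh a}$ and the convention $1/0=\infty$,
\[
\E[c\wedge\kappa_2\mid\wh a]\le c\Big(\frac1{\sqrt{m_2\lambda}}+\frac8{r\lambda}\Big),\qquad
\E[c\wedge\kappa_1\mid\wh a]\le\frac c{\pi_{\wh a}}\Big(\frac1{\sqrt{n\lambda}}+\frac8{r\lambda}\Big).
\]
\end{lemma}

\begin{proof}
(i) Hold $\F$ and $V$ fixed, and let $V'$ be a fresh draw from the conditional law of $V$ given $\F$. Its density is at most $\kappa$. With $x=(1-U)/(2\kappa)$ we have $\Prob(V'>V+x)\ge(1-U)/2$. For $t>0$,
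\[
F(\theta+t)=\frac{\E[e^{t(V'-V)}\one\{V'\le V\}]}{\E[e^{t(V'-V)}]}\le\frac{2e^{-tx}}{1-U}.
\]
Hence $\theta^+-\theta\le\frac{2\kappa}{1-U}\log\frac4{\alpha(1-U)}$. The same bound with $U$ in place of $1-U$ holds for $\theta-\theta^-$. Now use $\theta^-<\theta^+$ and \eqref{eq:unif}.

(ii) Work in the fixed-leaf experiment with a block of size $k$. Write $f^0=f^0_\theta$ and $\kappa^0=\sup f^0$, with $\kappa^0=\infty$ if $LN=0$. The density $f^0$ is absolutely continuous, its minimum is at most $1/\ell$, and its derivative is $(\theta-\bar g_u)f^0(u)$. By Lemma~\ref{lem:path},
\[
\kappa^0\le\frac1\ell+\int_0^\ell|\bar g_u-\theta|f^0(u)\,du=\frac1\ell+\E_a\big[|\bar g_J-\theta|\ \big|\ L,\Omega\big].
\]
Given $L$ and $N$, the quantity $\bar g_J$ is the mean of $N$ independent draws of $g$ under $Q_a$, and $\sigma\le c/2$. So $\E_a[\kappa^0\mid L,N]\le4c/L+c/(2\sqrt N)$ when $LN\ge1$. In all cases,
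\[
\E_a[c\wedge\kappa^0\mid L,N]\le c\{8/(L+1)+(N+1)^{-1/2}\}.
\]
A binomial count $N$ with parameters $(k,\lambda)$ has $\E[1/(N+1)]\le1/(k\lambda)$. With Jensen's inequality this gives $\E_a[c\wedge\kappa^0]\le c\{(k\lambda)^{-1/2}+8/(r\lambda)\}$, which is the bound for block 2.

For block 1 and $\pi_a>0$, let $q$ be the conditional probability of $\{A(D)=a\}$ given $(L,\Omega_1)$ in the fixed-leaf experiment. When $LN_1\ge1$, Lemma~\ref{lem:path} shows that
\begin{equation}
\label{eq:q}
q=\int_0^\ell f^0(u)\,\one\{A(\Omega_1(u))=a\}\,du .
\end{equation}
Thus $\kappa_1\le\kappa^0/q$ on $\{A(D)=a\}$, and
\[
\pi_a\,\E[c\wedge\kappa_1\mid\wh a=a]\le\E_a\big[q\,\{c\wedge(\kappa^0/q)\}\one\{q>0\}\big]\le\E_a[c\wedge\kappa^0].\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:gauss}
Consider a sequence of fixed-leaf experiments, conditioned on $N$ and $\ell$, in which $c$ is fixed, $\sigma$ is bounded away from zero, $N\to\infty$, $\ell/\sqrt N\to\infty$ and $\ell/N\to0$. Put $s=\sqrt N/\sigma$ and $Z=s(\bar g_J-\theta)$. Let $\nu_h$ be the law of $(u-J)/s$ when $u$ is drawn from $f^0_{\theta+h/s}$. Then for every $K$,
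\[
\sup_{|h|\le K}d_{\mathrm{TV}}\{\nu_h,N(h-Z,1)\}\to_p0 .
\]
\end{lemma}

\begin{proof}
Let $S^2_u$ be the mean of $(g-\theta)^2$ over the patients of $\Omega(u)$ in the leaf. The path has $O_p(\ell)=o_p(N)$ replacements. Hence $\bar g_u=\theta+o_p(1)$ and $S_u^2=\sigma^2+o_p(1)$, uniformly in $u$. From the rates in Lemma~\ref{lem:path}, the drift of $N\bar g$ per unit distance travelled from $J$ is
\[
\frac c2(\theta-\bar g_u)\pm\frac12(\sigma^2+S_u^2)=\pm\sigma^2+o_p(1),
\]
with the plus sign to the right and the minus sign to the left. Therefore
\[
N(\bar g_{J+t}-\bar g_J)=\sigma^2t+o_p(1)\,|t|+\mathcal M_t
\]
uniformly along the path, where $\mathcal M$ is a martingale in $|t|$ on each side of $J$. Its jumps have size at most $c$ and rate at most $c$, so $\E\mathcal M_t^2\le c^3|t|$. Doob's inequality on the ranges $|t|\le2^js$ gives
\[
\E\sup_t\frac{|\mathcal M_t|}{s+|t|}\le\sum_{j\ge0}\frac{4(c^32^js)^{1/2}}{2^{j-1}s}=O(s^{-1/2})\to0 .
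\]
Since $N=\sigma^2s^2$, there is $\epsilon_n\to_p0$ such that $|s(\bar g_{J+sx}-\theta)-Z-x|\le\epsilon_n(1+|x|)$ on the whole path. By \eqref{eq:f}, the density of $\nu_h$ is proportional to
\[
\exp\{(h-Z)x-x^2/2+\mathrm{err}(x)\},\qquad|\mathrm{err}(x)|\le\epsilon_n(|x|+x^2/2),
\]
on $[-J/s,(\ell-J)/s]$. The ends of this interval tend to $\mp\infty$ in probability, because $J$ is uniform and $\ell/s\to\infty$. As $Z=O_p(1)$, dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\label{app:sharp}

Under Assumption~\ref{ass:asy}, the counts $N_1$, $N_2$ and $L$ have exact orders $n$, $m_2$ and $r$ in probability, and $\mathcal O$ has vanishing probability. Lemma~\ref{lem:gauss} holds along every admissible sequence, and so it holds uniformly over leaves with $\lambda_a$ and $\sigma_a$ bounded below. Write $s_b$ and $Z_b$ for its quantities in block $b$.

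(a) Conditionally on $D$, Lemma~\ref{lem:gauss} applies to block 2. By Lemma~\ref{lem:kappa}, $h^\pm=s_2(\theta^\pm-\theta)$ are $O_p(1)$. Fix the data and the paths, and consider testing $\vartheta=\theta^-$ against $\vartheta=\theta^+$ from one draw $(u_1,u_2)$ of $f_{1,\vartheta}\otimes f_{2,\vartheta}$. The test that rejects when $u_1+u_2>V$ is a likelihood ratio test. By the definition of $\theta^\pm$ it has size $\alpha/2$ and power $1-\alpha/2$. By the Neyman--Pearson lemma, the test of the same size that rejects for large $u_2$ has power at most $1-\alpha/2$. By Lemma~\ref{lem:gauss}, its power is $\Phi(h^+-h^--z)+o_p(1)$. Hence $h^+-h^-\le2z+o_p(1)$, which is the claim.

(b) We may work in the fixed-leaf experiment for $a_n$, where Lemma~\ref{lem:gauss} applies to both blocks. Let $B=\{x:A(\Omega_1(J_1+s_1x))\ne a_n\}$. By \eqref{eq:q}, $\nu_0(B)=1-q$. Since $\E_{a_n}q=\pi_{a_n}\to1$, we have $\nu_0(B)\to_p0$. The Cauchy--Schwarz inequality gives
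\[
N(h-Z_1,1)(B)\le e^{h^2/2}\{N(-Z_1,1)(B)\}^{1/2},
\]
so Lemma~\ref{lem:gauss} yields $\sup_{|h|\le K}\nu_h(B)\to_p0$. The conclusion of that lemma therefore holds for $f_1$ as well as for $f_1^0$.

Put $s^2=s_1^2+s_2^2=(N_1+N_2)/\sigma^2$ and take $\vartheta=\theta+h/s$ with $|h|\le K$. Under $f_{1,\vartheta}\otimes f_{2,\vartheta}$, the variable $u_1+u_2-V$ is within $o_p(1)$ in total variation of a normal variable with variance $s^2$ and mean
\[
\sum_{b=1}^2s_b(hs_b/s-Z_b)=hs-s^2(\bar g^{\mathrm{all}}_{a_n}-\theta).
\]
Thus $F(\theta+h/s)=\Phi\{s(\bar g^{\mathrm{all}}_{a_n}-\theta)-h\}+o_p(1)$, uniformly in $|h|\le K$. The Lindeberg theorem gives $s(\bar g^{\mathrm{all}}_{a_n}-\theta)\to_dN(0,1)$, and inverting the monotone function $F$ gives the expansions of $\wh\theta$ and $\theta^\pm$. Finally, $\theta$ is at distance at least $\sigma^2/c$ from the ends of $\mathcal G$, so the intersection with $\mathcal G$ has no effect with probability tending to one. \qed

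\subsection{Proof of Corollary~\ref{cor:round}}
\label{app:round}

Let $\wh P$ be the empirical measure of the two blocks together. We use Corollary~5.1 of \citet{CCK2014} in the following form. For a uniformly bounded class of VC type with fixed characteristics, whose members have second moments $O(\delta)$,
\[
\E\sup_\phi\sqrt n\,|(\wh P-P)\phi|=O\big\{\sqrt{\delta\log(1/\delta)}+n^{-1/2}\log(1/\delta)\big\}.
\]
This is $o(\delta^{1/3})$ for $1/n\le\delta\to0$. Without the moment restriction the same expectation is $O(1)$.

Boxes form a VC class, and rounding changes any box by a set of probability $O(\delta)$. It follows that $\lambda$, $\theta$ and $\sigma^2$ differ by $O_p(\delta)$ between $\wh R$ and $R'$, so Assumption~\ref{ass:asy} holds for $R'$. For any box $R$,
\[
\bar g^{\mathrm{all}}_R-\theta_R=\frac{(\wh P-P)\{(g-\theta_R)\one_R\}}{\wh P(R)} .
\]
The numerators for $\wh R$ and $R'$ are $O_p(n^{-1/2})$. Their difference is
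\[
(\wh P-P)\{(g-\theta_{\wh R})(\one_{\wh R}-\one_{R'})\}-(\theta_{\wh R}-\theta_{R'})(\wh P-P)\one_{R'}=o_p(\delta^{1/3}n^{-1/2}).
\]
The denominators are bounded away from zero in probability and differ by $o_p(\delta^{1/3})$. Hence
\[
\theta_{\wh R}=\theta_{R'}+\big(\bar g^{\mathrm{all}}_{\wh R}-\bar g^{\mathrm{all}}_{R'}\big)+o_p(\delta^{1/3}n^{-1/2}).
\]
Coverage now follows from Theorem~\ref{thm:cover} applied to $R'$, and the length bound from Theorem~\ref{thm:sharp}(a).

For the last claim, a nonrandom threshold lies within $\epsilon\delta$ of the grid with probability at most $2\epsilon$ over $\zeta$. So $R'$ equals the rounded version of the nonrandom box with probability tending to one. That rounded box is fixed given the seed, and Theorem~\ref{thm:sharp}(b) applies. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}
\label{app:minimax}

\paragraph{Upper bound.}
Write $\lambda=\lambda_{\wh a}$ and $\rho=\rho(n\lambda,m\lambda,\pi_{\wh a})$, and note that $r\ge m/3$ and $m_2\ge m/2$. If $m\lambda\le54/\epsilon$, then $\rho\ge\epsilon/54$ and the claim follows from $|I|\le c$. Otherwise \eqref{eq:overflow} gives
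\[
\Prob(\mathcal O\mid\wh a)\le\E[6/(L+1)\mid\wh a]\le6/(r\lambda)\le\epsilon/3 .
\]
By Lemma~\ref{lem:kappa}(i), $|I|\le2C(\alpha,\epsilon/3)\,(c\wedge\kappa)$ outside $\mathcal O$ and a further event of conditional probability at most $\epsilon/3$. By Lemma~\ref{lem:kappa}(ii), $\E[c\wedge\kappa\mid\wh a]\le26c\rho$. Markov's inequality finishes the proof.

\paragraph{Lower bound.}
For $0\le\beta\le1/2$, let $P_\beta$ have $X$ uniform on $[0,1]$, $T$ a fair coin, and $Y(1)=-Y(0)=B$, where $B=\pm1$ has mean $\beta$ and $X,T,B$ are independent. This agrees with the definition of $P_0$. The sign $B=(2T-1)Y$ is observed, and the average effect is $2\beta$. Let $S(\bw)$ count the patients in a sample $\bw$ with $(2t-1)y=1$, and put $S=S(D)$. Let $a$ be the label of the single-leaf tree and let $a'$ be any other label. For $E\subseteq\mathbb Z$, let $A_E$ return $a$ if $S(\bw)\in E$ and $a'$ otherwise. Fix a valid black-box procedure and let $I_E$ be its output when the algorithm is $A_E$.

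The next lemma uses the black-box framework of \citet{Kim2023} and the device of resampling from a large random support, as in \citet{Barber2020}.

\begin{lemma}
\label{lem:oracle}
For $G\subseteq E$, let $G^+$ be the set of points of $E$ within distance $m$ of $G$. Then
\[
P_\beta(2\beta\notin I_E,\ S\in G)\le\alpha\,P_\beta(S\in G^+).
\]
\end{lemma}

\begin{proof}
Draw independent uniform points $\xi_{b,k}\in[0,1]$ for $b=\pm1$ and $k\le K$. They are almost surely distinct. Let $P_{\beta,\xi}$ be defined like $P_\beta$, except that $X=\xi_{B,k}$ for an independent uniform index $k$. Its average effect is still $2\beta$. Call a sample \emph{authentic} if its covariates are distinct and each patient $(x,t,y)$ has $x=\xi_{(2t-1)y,k}$ for some $k$. Let $A'$ return $a'$ on authentic samples with $S(\bw)\notin G^+$, and let it agree with $A_E$ on all other samples. If $I'$ is the output of the procedure with $A'$, validity gives, for almost every $\xi$,
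\begin{equation}
\label{eq:valid}
P_{\beta,\xi}\{2\beta\notin I',\ A'(D)=a\}\le\alpha\,P_{\beta,\xi}\{A'(D)=a\}.
\end{equation}

Average over $\xi$. Let $\mathcal E$ be the event that the $n+m$ patients have distinct indices $k$, so that $\Prob(\mathcal E)\to1$ as $K\to\infty$. Given $\mathcal E$, the data have law $P_\beta^{n+m}$, the sample $D$ is authentic, and the unused points $\xi_{b,k}$ are uniform and independent of the data.

Run the procedure with $A_E$. This run does not depend on the unused points, so almost surely none of its finitely many queries contains one. An authentic query $\bw$ must then consist of $n$ distinct observed covariates, each with its observed sign, and so $|S(\bw)-S|\le m$. If $S\in G$, it follows that $S(\bw)\in E$ implies $S(\bw)\in G^+$. Hence $A'$ and $A_E$ agree on every query. By induction over the queries the two runs coincide, so $I'=I_E$, and also $A'(D)=a$. Moreover, on $\mathcal E$ the event $A'(D)=a$ is the event $S\in G^+$. The average of \eqref{eq:valid} therefore implies
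\[
\Prob(\mathcal E)\,P_\beta(2\beta\notin I_E,\ S\in G)\le\alpha\{P_\beta(S\in G^+)+\Prob(\mathcal E^c)\}.
\]
Let $K\to\infty$.
\end{proof}

We also need a comparison of distributions. Let $G$ be a set of $d$ consecutive integers with $P_0(S\in G)>0$. The likelihood ratio of $D$ under $P_\beta$ and $P_0$ is proportional to $\gamma^S$, where $\gamma=(1+\beta)/(1-\beta)$. After conditioning both laws on $S\in G$, it lies in $[\gamma^{-d},\gamma^d]$. The holdout has $\chi^2$ divergence $(1+\beta^2)^m-1$. So the two conditional laws of all the data are within $\gamma^d-1+(e^{m\beta^2}-1)^{1/2}$ in total variation. For a small enough constant $c_\epsilon>0$,
\begin{equation}
\label{eq:tv}
\beta=c_\epsilon\min(1/d,\,m^{-1/2})\quad\text{makes this distance at most }\epsilon/4 .
\end{equation}

\emph{The case $\pi\le1/2$.} Suppose $E$ is a union of runs of $d$ consecutive integers, separated by gaps of at least $m$ integers. Each run $G$ has $G^+=G$. Apply Lemma~\ref{lem:oracle} at $0$ and at the $\beta$ of \eqref{eq:tv}. Under $P_0$ and given $S\in G$, the interval $I_E$ misses $0$ with probability at most $\alpha$, and it misses $2\beta$ with probability at most $\alpha+\epsilon/4$. Averaging over the runs,
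\begin{equation}
\label{eq:runs}
P_0\{|I_E|\ge2c_\epsilon\min(1/d,\,m^{-1/2})\mid S\in E\}\ge1-2\alpha-\epsilon .
\end{equation}
There are two ways to arrange $P_0(S\in E)\ge\pi$.

First take $d=\lceil12\pi\sqrt n\rceil$. By Chebyshev's inequality, $S$ lies with probability at least $3/4$ in a range of at most $3\sqrt n$ integers. This range is covered by at most $1/(4\pi)+1\le3/(4\pi)$ runs of length $d$. One of them has probability at least $\pi$, and we take it as $E$.

Second take $d=\lceil2\pi m\rceil$, and let $E$ be periodic with runs of length $d$ and gaps of length $m$. Averaging over shifts shows that some shift has probability at least $d/(d+m)\ge\pi$.

Use the construction with the smaller $d$. Then either $d=1$ or $d\le24\pi\min(\sqrt n,m)$. In both cases $\min(1/d,m^{-1/2})\ge\rho(n,m,\pi)/48$, and \eqref{eq:runs} gives the claim.

\emph{The case $\pi>1/2$.} Take $E=\mathbb Z$, so that the algorithm is constant, and write $I=I_E$. Here $\rho\le4\max(n^{-1/2},m^{-1})$ and $P_0(0\notin I)\le\alpha$. It suffices to show that $P_0(2\beta\notin I)\le\alpha+\epsilon$ for some $\beta$ of order $n^{-1/2}$, and for some $\beta$ of order $1/m$.

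For the first, $P_\beta^{n+m}$ and $P_0^{n+m}$ are within $(e^{2n\beta^2}-1)^{1/2}$ in total variation. This is at most $\epsilon$ when $\beta$ is a small multiple of $n^{-1/2}$, and validity under $P_\beta$ gives the claim.

For the second, let $d=\lceil4m/\epsilon\rceil$ and $G_t=\{t+1,\dots,t+d\}$, so that $G_t^+$ consists of $d+2m$ consecutive integers. Choose $\beta$ by \eqref{eq:tv} with $d+2m$ in place of $d$. It has order $1/m$. Lemma~\ref{lem:oracle} and \eqref{eq:tv}, applied conditionally on $S\in G_t^+$, give
\[
P_0(2\beta\notin I,\ S\in G_t)\le(\alpha+\epsilon/4)\,P_0(S\in G_t^+).
\]
Summing over $t\in\mathbb Z$ yields $d\,P_0(2\beta\notin I)\le(\alpha+\epsilon/4)(d+2m)$. Hence $P_0(2\beta\notin I)\le(\alpha+\epsilon/4)(1+\epsilon/2)\le\alpha+\epsilon$. \qed

\end{document}
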